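\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
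\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title[Archimedean homological theta lifting]{Archimedean homological theta lifting and the geometry of L-parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the big theta lift and all higher theta lifts of every irreducible Harish-Chandra module, in both directions, for the dual pairs $(\GL_n(F),\GL_m(F))$ with $F=\R$ or $\C$. There are three main results: 1. the Weil representation is identified with the cohomology of an explicit correspondence between two spaces of L-parameters; 2. the composition factors of each higher lift are read off from a weight filtration; 3. in equal rank, we obtain a formula in Kazhdan--Lusztig--Vogan polynomials when the Godement--Jacquet L-functions have simple poles, and an exact criterion for the vanishing of higher lifts at regular infinitesimal character.
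\end{abstract}

\maketitle

\section{Introduction and main results}

A recurring task in representation theory is to compute the coinvariants of a large representation tensored with an irreducible one. Branching laws, periods and theta lifts all have this form. Since taking coinvariants is not exact, a full answer should include the higher homology. We give such an answer for the space of real or complex matrices.

Let $F=\R$ or $\C$, with normalized absolute value $|\cdot|$. Let $G_n=\GL_n(F)$, with complexified Lie algebra $\g_n$ and standard maximal compact subgroup $K_n$. Fix $n\le m$ and put
\[
k=m-n,\qquad s_0=\tfrac{k+1}{2}.
\]
The group $G_n\times G_m$ acts on Schwartz functions on $M_{n,m}(F)$ by
\[
(\omega(g,h)\varphi)(X)=|\det g|^{-m/2}|\det h|^{n/2}\varphi(g^{-1}Xh).
\]
We work with $(\g,K)$-modules, as in \cite{Ho}. Thus the \emph{Weil representation} $\omega$ is the space of polynomials times the Gaussian. For irreducible representations $\pi$ of $G_n$ and $\sigma$ of $G_m$, set
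\[
\Theta^i_{n,m}(\pi)=H_i(\g_n,K_n;\omega\otimes\pi^\vee),\qquad
\Theta^i_{m,n}(\sigma)=H_i(\g_m,K_m;\omega\otimes\sigma^\vee).
\]
These have finite length. For $i=0$ they are the \emph{big theta lifts}. By Howe duality \cite{Ho}, a non-zero big theta lift has a unique irreducible quotient, and this quotient is known explicitly \cite{Moe,AB}. Our problem is to find the rest of the big theta lift, and the lifts with $i>0$.

\subsection{The approach by L-functions}

Higher theta lifts were introduced over $p$-adic fields by Adams--Prasad--Savin \cite{APS}. Fang--Sun--Xue \cite{FSX} related the big theta lift in equal rank to poles of Godement--Jacquet L-functions. Chen--Li--Long--Tang--Zou \cite{CLLTZ} combined these ideas over $p$-adic fields, and also treated some unitary representations over $\R$ and $\C$. The strongest Archimedean result known to us is the following theorem of Geng--Wu \cite[Thms. 1.3, 1.4]{GW}, which is formulated for Casselman--Wallach representations and Schwartz homology.

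\begin{Thm}\label{T:GW}
If $L(s,\pi)$, respectively $L(s,\pi^\vee)$, has no pole at $s_0$, then the higher lifts of $\pi$ to $G_m$ vanish, and its big theta lift is $\one_k\times\pi^\vee$, respectively $\pi^\vee\times\one_k$.
\end{Thm}

Here $\times$ is normalized parabolic induction and $\one_k$ is the trivial representation of $G_k$. Geng--Wu also compute lifts from $G_m$ to $G_n$ under similar hypotheses. Without such hypotheses, the $p$-adic literature treats special families: characters \cite{CLLTZ}, representations of Arthur type \cite{Wu}, and ladder and balanced representations \cite{Dr}. We impose no hypothesis on the representations.

\subsection{The geometry of L-parameters \`a la Adams--Barbasch--Vogan}

For general linear groups, the parameter space of \cite{ABV} can be described by linear algebra. In order to use weights, we work over the algebraic closure $\kappa$ of a finite field of large characteristic. A \emph{Hodge parameter} is a finite dimensional $\kappa$-vector space $V$ with the following structure.
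\begin{itemize}
\item For $F=\R$: a grading $V=\bigoplus_{c\in\C/2\Z}V^c$, and subspaces $E_aV\subset V^a\oplus V^{a+1}$ for $a\in\C$.
\item For $F=\C$: a grading $V=\bigoplus_{c\in\C/\Z}V^c$, and subspaces $E_aV,E'_aV\subset V^a$ for $a\in\C$.
\end{itemize}
As $a$ runs through a coset of $\Z$, the subspaces must increase from $0$ to the whole indicated space. The \emph{jumps} are the $a$ with $E_a\ne E_{a-1}$, counted with multiplicity, and likewise for $E'$.

The indecomposable Hodge parameters match the irreducible representations of the Weil group of $F$. The character $z^a\bar z^b$ of $\C^\times$ is a line with jump $a$ for $E$ and $b$ for $E'$. The character $|\cdot|^a\operatorname{sgn}^\epsilon$ of $\R^\times$ is a line of degree $a+\epsilon$ with jump $a$. The representation induced from $z^a\bar z^b$, with $a-b\in\Z_{>0}$, is a plane with jumps $a,b$ in which $V^a,V^{a+1},E_bV$ are three distinct lines.

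So $n$-dimensional Hodge parameters classify the irreducible representations of $G_n$, and the jumps record the infinitesimal character. Fix the latter, and let $\cX_n$ be the stack of such parameters. It has finitely many points $x$, which we call orbits. Each gives an irreducible representation $\pi_x$ and an intersection complex $\IC_x=\IC_{\pi_x}$. We use coefficients $\overline{\mathbb Q}_\ell\simeq\C$, and normalize $\IC_x$ to be the constant sheaf in degree $0$ on $x$.

Let $\cP_n$ be the category of finitely generated projective $(\g_n,K_n)$-modules, completed at the infinitesimal character. As predicted by Soergel \cite{So2}, $\cP_n$ is equivalent to the category of semisimple complexes on $\cX_n$, with completed total Ext groups as morphisms. The projective cover $P_x$ of $\pi_x$ corresponds to $\IC_x$. Equivalences of this kind are due to Soergel \cite{So1} and Bezrukavnikov--Vilonen \cite{BV}. We prove the version that we need, by their strategy, in Theorem \ref{T:Soergel}.

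\subsection{Main result I: a geometric model of the Weil representation}

Let $\nu_j$ be the line attached to $|\cdot|^{s_0-j}$. Then $\nu_1\oplus\dots\oplus\nu_k$ is the parameter of $\one_k$, and $\Ext^1(\nu_j,\nu_{j-1})=\kappa$. Let $\cY$ be the stack of data
\[
V=V_0\subset V_1\subset\dots\subset V_k,\qquad V_j/V_{j-1}\xrightarrow{\sim}\nu_j\ \ (1\le j\le k),\qquad b:V\to\nu_0,
\]
with $V\in\cX_n$. Pushing out along $b$ gives a flag with successive quotients $\nu_0,\nu_1,\dots,\nu_k$. Let $f:\cY\to\mathbb A^1$ be the sum of its $k$ extension classes between neighbours, and let $\cL$ be the pullback by $f$ of an Artin--Schreier sheaf. Remembering $V$ or $V_k$ gives maps
\[
\cX_n\xleftarrow{\ \alpha\ }\cY\xrightarrow{\ \beta\ }\cX_m,
\]
where $\cX_m$ has the jumps of $V\oplus\nu_1\oplus\dots\oplus\nu_k$. Define
\[
\Phi(\cG)=\beta_*(\alpha^!\cG\otimes\cL),\qquad \Phi'(\cG')=\alpha_*(\beta^!\cG'\otimes\cL).
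\]
Write $\Theta(M)=(\omega\otimes M)_{\g_n,K_n}$.

\begin{Thm}\label{T:I}
Let $P\in\cP_n$ and $P'\in\cP_m$ correspond to the semisimple complexes $B$ and $B'$. There is an isomorphism, natural in both variables,
\[
\Hom(P',\Theta(P))\simeq\Ext^*_{\cX_m}(B',\Phi(B))^\wedge .
\]
\end{Thm}

This describes the Weil representation as a bimodule at every infinitesimal character. It therefore determines all lifts up to isomorphism. When $m=n$, the fibre of $\cY$ over the parameter of $\pi^\vee$ is a vector space whose dimension is the order of the pole of $L(s,\pi)$ at $1/2$. When $m=n+1$, Lemma \ref{L:exchange} shows that $\Phi$ is, up to shift and twist, the direct image along $V\mapsto V\oplus\nu_1$.

The shape of $\cY$ was suggested by the L-sheaves and hook-type dual spaces of Ben-Zvi--Sakellaridis--Venkatesh \cite{BZSV}; see also \cite{FH} for a conjectural description at Iwahori level. To prove the theorem we show that both sides are reflexive modules over a power series ring. It is then enough to compare them in codimension one, in the spirit of \cite{CS}, and there the zeta integral gives enough information.

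\subsection{Main result II: composition factors in every degree}

For a mixed complex $\cF$ and an irreducible representation $\tau$, put
\[
m_i(\cF,\tau)=\sum_{j\in\Z}\big[\gr^W_{i+j}\,{}^p\!H^j(\cF):\IC_\tau\big].
\]
The bracket is the multiplicity, over $\kappa$, of the simple perverse sheaf attached to $\tau$.

\begin{Thm}\label{T:II}
Let $\pi$ and $\sigma$ be irreducible representations of $G_n$ and $G_m$. If $\sigma$ has the infinitesimal character of $\one_k\times\pi^\vee$, then for all $i\ge0$,
\begin{align*}
[\Theta^i_{n,m}(\pi):\sigma]&=m_i(\Phi'(\IC_\sigma),\pi^\vee),\\
[\Theta^i_{m,n}(\sigma):\pi]&=m_i(\Phi(\IC_{\pi^\vee}),\sigma).
\end{align*}
Otherwise both multiplicities are zero.
\end{Thm}

The correspondence $\cY$ depends only on the congruences modulo $\Z$, and the order relations, among the jumps of $V$ and of the $\nu_j$. For given $n,m$, the whole answer therefore reduces to finitely many cases.

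\subsection{Main result III: higher lifts versus poles}

Suppose that $m=n$. In \cite[\S1.6]{CLLTZ} it is asked, over $p$-adic fields, whether the vanishing of all higher lifts forces one of the two L-functions to be holomorphic. This is proved there for $n\le3$. We now answer the Archimedean version of the question.

For an orbit $y$, let $h(y)$ be the order of the pole of $L(s,\pi_y^\vee)$ at $1/2$. Let $p_{y,z}(q)=\sum_i\dim H^{2i}(\IC_z)_y\,q^i$ be the Kazhdan--Lusztig--Vogan polynomials, and let $(\tilde p_{y,z})$ be the inverse of the matrix $(p_{y,z})$.

\begin{Thm}\label{T:III}
Let $\pi$ be an irreducible representation of $G_n$, and write $\pi^\vee=\pi_x$.
\begin{enumerate}
\item Suppose that $L(s,\pi)$ and $L(s,\pi^\vee)$ both have simple poles at $1/2$. Then $\pi^\vee$ occurs once in $\Theta^0_{n,n}(\pi)$ and in no higher lift. For $z\ne x$, put $\delta=\dim z-\dim x$ and define $a_w$ by
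\[
\sum_{h(y)=0}\tilde p_{x,y}(q)\,p_{y,z}(q)=(-1)^\delta\sum_w a_w\,q^{(\delta-w)/2}.
\]
Then $[\Theta^i_{n,n}(\pi):\pi_z]=a_i+a_{i+1}$.
\item Suppose that $\pi$ has regular infinitesimal character. Its higher lifts all vanish if and only if the L-functions of all standard modules occurring in its character formula have the same pole order at $1/2$. For $F=\C$, this holds if and only if $L(s,\pi)$ or $L(s,\pi^\vee)$ is holomorphic at $1/2$.
\item There is an irreducible representation of $\GL_3(\C)$ whose higher lifts vanish and whose big theta lift is irreducible, although both L-functions have poles at $1/2$.
\end{enumerate}
\end{Thm}

The pairs of consecutive degrees in (1) resemble those found by Droschl \cite{Dr} for $p$-adic ladders.

\subsection{Further questions}

We do not know whether the multiplicities of Theorem \ref{T:II} always have a closed expression in the $p_{y,z}$. We do not treat quaternionic pairs, nor the comparison of our lifts with the Schwartz homology of \cite{GX,GW}.

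\subsection*{Organization of the paper}
Section \ref{S:back} sets up the dictionary between projective modules and sheaves. Sections \ref{S:weil} and \ref{S:kernel} study the two sides of Theorem \ref{T:I}. The three main theorems are proved in Sections \ref{S:I}, \ref{S:II} and \ref{S:III}.

\subsection*{Notations and conventions}
\begin{itemize}
\item For a product $G$ of general linear groups of total size $n$, put $R=\C[[t_1,\dots,t_n]]$, with fraction field $Q$. Let $\Lambda\subset R$ be the Weyl group invariants, with maximal ideal $\m$. For a $\Lambda$-module $N$ and a prime $\p$ of $R$, write $N_\p=R_\p\otimes_\Lambda N$.
\item $T$ is the diagonal torus of the dual group, and $R$ is the completion of $H_T^*(\mathrm{pt})$. The symbol $\wedge$ denotes completion with respect to the grading.
\item $\DD$ is Verdier duality. A total cohomology group is \emph{pure} if its degree $j$ part has weight $j$ for all $j$.
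\end{itemize}

\section{Some backgrounds}\label{S:back}

In this section $G$ is a product of general linear groups, with a fixed infinitesimal character or a finite set of them. We drop the subscript $n$.

\subsection{Extensions of Hodge parameters}

Hodge parameters have the evident tensor products and duals. A sequence is exact if it is exact on each graded piece and each step of the filtrations. Put
\[
(V^\flat,V^\natural)=(V^0,\,V^0\oplus V^1)\ \text{ for }F=\R,\qquad (V^\flat,V^\natural)=(E'_0V,\,V^0)\ \text{ for }F=\C.
\]
Let $H^0(V)$ and $H^1(V)$ be the kernel and cokernel of $V^\flat\to V^\natural/E_0V$. Then $\Hom(V,V')=H^0(V^\vee\otimes V')$. An extension can be split compatibly with $E$, and also compatibly with the remaining structure. The difference of two such splittings identifies $\Ext^1(V,V')$ with $H^1(V^\vee\otimes V')$. Taking annihilators gives
\begin{equation}\label{E:Serre}
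\Ext^1(V,V')^*=\Hom(V',V\otimes|\cdot|).
\end{equation}
The following facts are checked on indecomposables, using \eqref{E:Serre}.
\begin{enumerate}
\item[(H1)] $\dim H^0(V\otimes|\cdot|^s)$ is the order of the pole of the L-function of $V$ at $s$.
\item[(H2)] If all jumps of $V$ have real part $\ge c$, and every indecomposable summand of $V'$ has a jump of real part $\le c$, then $\Ext^1(V,V')=0$.
\item[(H3)] For a character $\chi$ write $|\chi|=|\cdot|^{e(\chi)}$. If $e(\chi)\ge e(\chi')$, then $\Ext^1(\chi,\chi')=0$.
\end{enumerate}
The group $\Aut(V)$ is connected. The completed cohomology of its classifying stack is a finite Cohen--Macaulay $\Lambda$-module, of dimension equal to the number of indecomposable summands of $V$.

\subsection{Localization}\label{S:loc}

The stack $\cX_n$ is the quotient by $\GL_n$ of the smooth variety $X$ of Hodge parameters on $\kappa^n$. Each component of $\cX_n$ is also a quotient of a partial flag variety, by a symmetric subgroup if $F=\R$ and by a parabolic subgroup if $F=\C$. The stalks and costalks of each $\IC_x$ lie in even degrees, and are pure of Tate type \cite{KL2,LV}. The set $\Sigma=X^T$ is the finite set of characters $\chi=(\chi_1,\dots,\chi_n)$ of $(F^\times)^n$ with the given jumps.

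On every $T$-variety below, the stabilizers are cut out by characters $t_i-t_j$ and $t_i$. For a prime $\p$, let $T_\p$ be the subtorus cut out by those of these characters which lie in $\p$. By the localization theorem, equivariant cohomology localized at $\p$ can be computed on $T_\p$-fixed points.

The fixed locus $X^{T_\p}$ is a disjoint union of products of smaller varieties of the same kind. The $*$- and $!$-restrictions of a semisimple complex to it differ from its hyperbolic restriction by complexes killed by a product of characters outside $\p$. The hyperbolic restriction is semisimple \cite{Br}. So, after localizing, we may replace the restriction by a sum of shifted external products of intersection complexes.

If $\p=(t_i-t_j)$, only one factor $\cX_2$ is non-trivial. Each of its components is a single orbit, or $\mathbb P^1$ modulo a torus ($F=\R$), or $\mathbb P^1$ modulo a Borel subgroup ($F=\C$). All its orbit closures are smooth.

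\subsection{Projective modules}

Let $Z$ be the centre of $U(\g)$ and $\hat Z$ its completion. For a finite dimensional representation $\tau$ of $K$, put $P(\tau)=U(\g)\otimes_{U(\mathfrak k)}\tau$. The category $\cP$ consists of the direct summands of the modules $\hat Z\otimes_ZP(\tau)$, with $\hat Z$-linear morphisms. Its indecomposable objects are the $P_x$.

Let $Z^h=Z$ if $F=\R$, and let $Z^h$ be the holomorphic factor of $Z$ if $F=\C$. The Harish-Chandra isomorphism, centred at the given jumps, makes the completion of $Z^h$ a finite free $\Lambda$-algebra. For $\chi\in\Sigma$, let
\[
I_\chi=\chi_1|\cdot|^{t_1}\times\dots\times\chi_n|\cdot|^{t_n}
\]
be the principal series over $R$. We use the following standard results.
\begin{enumerate}
\item[(R1)] An irreducible representation is generic if and only if it has maximal Gelfand--Kirillov dimension, and if and only if its orbit is open. A principal series has exactly one generic constituent. This is its socle if the $e(\chi_i)$ are non-increasing, and its cosocle if they are non-decreasing \cite{Ko,Vo}.
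\item[(R2)] The standard module of $y$ contains $\pi_z$ with multiplicity $p_{y,z}(1)$ \cite[Thm. 1.24]{ABV}.
\item[(R3)] Let $\varpi:\cX_\lambda\to\cX_\mu$ be the projection from a regular infinitesimal character to a wall, which forgets steps of the filtrations. Translation onto and out of the wall act on the $P_x$ by the same matrices as $\varpi_*$ and $\varpi^*$ act on the $\IC_x$, ignoring shifts \cite[Chs. 16, 17]{ABV}.
\end{enumerate}

\begin{Lem}\label{L:proj}
Let $P,P'\in\cP$.
\begin{enumerate}
\item The $K$-isotypic parts of $P$, and $\Hom(P,P')$, are finite free over $\Lambda$.
\item Every non-zero submodule of $P/\m P$ has a generic constituent.
\item Composition gives an isomorphism
\[
\Hom(P,P')\otimes_\Lambda Q\simeq\bigoplus_{\chi\in\Sigma}\Hom_Q\big(\Hom(P',I_\chi)\otimes_RQ,\ \Hom(P,I_\chi)\otimes_RQ\big).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\g=\mathfrak k\oplus\mathfrak s$ be the Cartan decomposition. Then $\gr P(\tau)=S(\mathfrak s)\otimes\tau$ is free over $\gr Z^h=S(\mathfrak s)^K$ by \cite{KR}. This gives (1). The quotient of $P(\tau)$ by a maximal ideal of $Z^h$ has associated graded module free over the nilpotent cone, which is a complete intersection. So its non-zero submodules have maximal dimension, and (2) follows from (R1).

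The map in (3) is injective: for the $P(\tau)$, its symbol is the restriction of $K$-equivariant polynomials on $\mathfrak s$ to a Cartan subspace. It is surjective because the $I_\chi\otimes_RQ$ are absolutely irreducible and pairwise non-isomorphic.
\end{proof}

\subsection{The Soergel equivalence}

A \emph{lattice} is a finite free $\Lambda$-module $N$ with a decomposition $N\otimes_\Lambda Q=\bigoplus_{\chi\in\Sigma}N_\chi$. Morphisms of lattices preserve the decomposition. Let $P_0$ be the sum of the $P_x$ with $\pi_x$ generic, and put
\[
\VV(P)=\Hom(P_0,P),\qquad \HH(B)=H^*(\cX,B)^\wedge,\qquad C=H^*(\cX)^\wedge .
\]
Then $\VV(P)$ is a lattice by Lemma \ref{L:proj}. For semisimple $B$, purity and localization make $\HH(B)$ a lattice. Morphisms between the lattices $\HH(B)$ are just the $C$-linear maps.

\begin{Thm}\label{T:Soergel}
The functor $\VV$ is fully faithful on $\cP$. For semisimple $B,B'$ we have $\Ext^*(B,B')^\wedge=\Hom_C(\HH(B),\HH(B'))$. Moreover $\VV(P_x)\simeq\HH(\IC_x)$ for every $x$.
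\end{Thm}

\begin{proof}
\emph{Step 1: $\VV$.} By Lemma \ref{L:proj}, $\VV$ is faithful, and it is full after inverting $\Lambda\setminus0$. Suppose that $u:P\to P'$ has $\VV(u)$ divisible by $a\in\Lambda$. The image of $u$ in $P'/(a,\m^j)P'$ has no generic constituent. This module is filtered by copies of $P'/\m P'$, so the image is zero by Lemma \ref{L:proj}(2). As $j$ is arbitrary, $a$ divides $u$. Hence $\VV$ is full.

\emph{Step 2: $\HH$.} First take the infinitesimal character regular and $B=\IC_x$ with $x$ closed. Then $x$ is a sum of lines and $\HH(B)\simeq R$ is a cyclic $C$-module. We must compare the free module $H^*_x(\cX,B')$ with the submodule of classes in $H^*(\cX,B')$ whose restriction to $\cX\setminus x$ is torsion. The latter is reflexive. So it suffices to see that $H^*(\cX\setminus x,B')_\p$ is torsion-free for $\p$ of height one. By \S\ref{S:loc}, it is a sum of localized equivariant cohomology groups of points, affine lines and projective lines. Indeed, $x$ cannot contain both closed orbits of one $\mathbb P^1$. This proves the assertion for such $B$.

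The functors $\varpi_*,\varpi^*$ are biadjoint up to shift. Under $\HH$ they become restriction and extension of scalars along the Frobenius extension $H^*(\cX_\mu)\subset H^*(\cX_\lambda)$, which are biadjoint with the same shifts. Let $B$ be obtained from a closed orbit by these functors. By adjunction, $\Ext^*(B,B')$ is free and has the same graded dimension as the module of $H^*(\cX)$-linear maps. The natural map between them is injective by localization, hence bijective. Every $\IC_x$ is a summand of such a $B$, since the minimal orbits for the weak order are closed \cite{RS}.

\emph{Step 3: translation.} On modules of finite length, $\VV$ is the dual of the space of continuous Whittaker functionals. Indeed, that functor is exact \cite{CHM} and has the same dimensions on irreducibles. We use Kostant's equivalence between Whittaker modules and $Z$-modules \cite[\S4]{Ko}. It shows that tensoring with a finite dimensional representation acts on $\VV$ through a $Z$-bimodule. By \cite[Thm. 4.6]{Ko}, translation from $\lambda$ to $\mu$ sends the simple Whittaker module to the simple Whittaker module. Being exact, it is given by a bimodule which is free of rank one over $\hat Z_\lambda$.

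So translation onto the wall acts on $\VV$ as restriction along a map $\hat Z_\mu\to\hat Z_\lambda$, and its adjoint acts as extension of scalars. Translation onto the wall sends $I_\chi$ to $I_{\varpi(\chi)}$. This identifies the map with the standard inclusion, and shows that the decompositions are respected. These are the same operations on lattices as those induced by $\varpi_*$ and $\varpi^*$.

\emph{Step 4: matching.} Let $x$ be closed, at regular infinitesimal character. By (R2), $\VV(P_x)$ is free of rank one over $\hat Z^h\simeq R$, with components at the $\chi$ lying in $x$. So it is $\HH(\IC_x)$. If $x$ is not closed, then $\varpi^*\varpi_*\IC_{x'}$ is the sum of $\IC_x$ and complexes with smaller support, for some simple wall and some $x'$ of smaller dimension. Now apply Step 3, (R3), induction and the Krull--Schmidt theorem. For $x$ on a wall, $\varpi^*\IC_x$ is an intersection complex and $\varpi_*\varpi^*\IC_x$ is a sum of shifts of $\IC_x$. We conclude in the same way.
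\end{proof}

From now on we identify $\cP$ with the category of semisimple complexes. Then $P_0$ is the constant sheaf. If a prime $\p$ contains no root, then $C_\p=\prod_\Sigma R_\p$. If moreover $\p$ has height one, it follows that
\begin{equation}\label{E:split}
(P_0)_\p\simeq\bigoplus_\chi(I_\chi)_\p,\quad\text{and each $P_\p$ is a sum of modules $(I_\chi)_\p$.}
\end{equation}

\subsection{Parabolic induction}

Let $L=G_n\times G_k$, with all infinitesimal characters lying over a fixed one of $G_m$. Consider the stack of exact sequences $0\to V\to V'\to V''\to0$ with $\dim V=n$ and $\dim V''=k$. Let $\Res$ be $*$-pullback along $V'$ followed by $!$-pushforward along $(V,V'')$. This is a hyperbolic restriction, so it preserves purity and semisimplicity \cite{Br}. On the other side, let $r$ be the left adjoint of the exact functor $M\boxtimes M''\mapsto M''\times M$. It maps $\cP_m$ to $\cP_L$.

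\begin{Prop}\label{P:ind}
The functors $r$ and $\Res$ are isomorphic.
\end{Prop}

\begin{proof}
Let $\rho$ be either functor. It sends $P_0$ to the corresponding object $P_{0,L}$. For $r$ this is the heredity of Whittaker models. For $\Res$ it holds because the attracting set is an affine bundle over the fixed locus. Thus $\rho$ gives a map $\VV(P)\to\VV(\rho P)$. Over $Q$ this is an isomorphism preserving the $\chi$-components, by induction in stages for $r$ and by localization for $\Res$. So $\VV(rP)$ and $\VV(\Res P)$ are free modules in the same $Q$-vector space. By Theorem \ref{T:Soergel}, it suffices to show that they agree at each height one prime $\p$.

Suppose that $\p$ is not generated by a root outside $L$. Then $C_\p=C_{L,\p}$. Each $u\in\Hom(P,P_0)=\Hom_C(\VV(P),C)$ extends, as $\rho(u)$, to a map $\VV(\rho P)_\p\to C_\p$. By Poincar\'e duality $C$ is a Frobenius $\Lambda$-algebra, so $\VV(P)$ is its own double $C$-dual. Hence $\VV(\rho P)_\p=\VV(P)_\p$.

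Now let $\p=(t_i-t_j)$, with $i$ in the block $G_n$ and $j$ in the block $G_k$. Then $\VV(\rho P)_\p$ is the direct sum of its components $N_\chi$. We claim that for both functors:
\begin{enumerate}
\item[(a)] if $e(\chi_j)\ge e(\chi_i)$, then $N_\chi$ is generated by the image of $\Hom(P_0,P)$;
\item[(b)] otherwise, the $R_\p$-dual of $N_\chi$ is generated by the image of $\Hom(P,P_0)$.
\end{enumerate}
Either property determines $N_\chi$.

For $r$, the dual of $N_\chi$ is $\Hom(P,I_\chi)_\p$, with the factors of $I_\chi$ ordered so that $j$ precedes $i$. Intertwining operators which do not exchange $i$ and $j$ are invertible at $\p$. So we may order the exponents non-increasingly in case (a), and non-decreasingly in case (b). In case (a), $I_\chi$ has generic socle at $t=0$. Hence $\Hom(P,I_\chi)\to\Hom_\Lambda(\VV(P),R)$ is injective modulo $t$, and its transpose is onto. In case (b), $R\otimes P_0$ maps onto $I_\chi$, and every map $P\to I_\chi$ lifts.

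For $\Res$, \S\ref{S:loc} reduces us to $\GL_2$ and to the constant sheaf on a smooth orbit closure $S$ containing $\chi$. The attracting and repelling directions normal to the orbit of $\chi$ are $\Ext^1(\chi_j,\chi_i)$ and $\Ext^1(\chi_i,\chi_j)$. In case (a) the first vanishes by (H3), so $\Res$ turns restriction to $S$ into an isomorphism at $\chi$. In case (b) the second vanishes, so $\Res$ turns the Gysin map of $S$ into an isomorphism at $\chi$. This proves the claim.
\end{proof}

\section{The Weil representation}\label{S:weil}

From now on $R,\Lambda,\Sigma,T$ refer to $G_n$. Put $D=t_1\cdots t_n$. For $\chi\in\Sigma$, let $e_\chi$ be the product of the $t_i$ with $\Hom(\chi_i,\nu_0)\ne0$. By (H1), $L(s_0,I_\chi^\vee)$ is a unit of $R$ times $e_\chi^{-1}$.

\begin{Prop}\label{P:weil}
Let $P\in\cP_n$.
\begin{enumerate}
\item The $K_m$-isotypic parts of $\Theta(P)$ are finite free over $\Lambda$.
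\item There are natural inclusions $\one_k\times P\subset\Theta(P)\subset D^{-1}(\one_k\times P)$.
\item Let $\p=(t_i)$ and $\chi\in\Sigma$. Under \eqref{E:split}, we have $\Theta(I_\chi)_\p\subset e_\chi^{-1}(\one_k\times I_\chi)_\p$. If $t_i$ divides $e_\chi$, then $\Theta(I_\chi)_\p$ strictly contains $(\one_k\times I_\chi)_\p$, and is isomorphic to $(I_\chi\times\one_k)_\p$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) We have $\Hom_{K_m}(\tau',\Theta(P(\tau)))=(\omega\otimes\tau\otimes\tau'^\vee)_{K_n\times K_m}$. Filter $\omega$ by the degree of polynomials. The symbols of the generators of $Z^h$ are the coefficients of the characteristic polynomial of $XX^*$. These generate the invariants of $K_n\times K_m$. Now $M_{n,m}(F)$ is the isotropy representation of the symmetric space of $\mathrm O(n,m)$ or $\mathrm U(n,m)$. By \cite{KR}, our module is therefore free over $Z^h$, of rank
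\[
\dim\Hom_{K_1^n\times K_k}(\tau',\tau\boxtimes\one).
\]
This is also the rank of $\Hom_{K_m}(\tau',\one_k\times P(\tau))$, again by \cite{KR}.

(2) We use the zeta integral of \cite[\S4.2]{CLLTZ}. For $\varphi\in\omega$, $v\in P$ and $h\in K_m$, put
\[
\Psi(s,\varphi\otimes v)(h)=\int_{G_n}\varphi\big((g\,|\,0)h\big)\,g^{-1}v\,|\det g|^{s+\frac{n-1}2}\,dg.
\]
We read this in the globalizations of the modules $P/\m^jP$. They all have the same irreducible constituents, so the integral converges in a right half-plane independent of $j$. Its values lie in finitely many $K_n$-isotypic parts of $P$. In a $\Lambda$-basis, its coordinates lie in $\mathcal H[[t]]$, where $\mathcal H$ is the space of holomorphic functions on that half-plane. Let $\mathcal H_0\subset\mathcal H$ consist of the functions with a meromorphic continuation regular at $s_0$.

Put $D(s)=\prod_i(t_i+s_0-s)$. For a principal series, the zeta integral reduces to Tate integrals, and its quotient by $L(s,I_\chi^\vee)$ is holomorphic in $(s,t)$ \cite{GJ,Ja}. So the image of $D(s)\Psi(s,\varphi\otimes v)$ under any map $P\to I_\chi$ has coordinates in $\mathcal H_0[[t]]$. These maps are jointly injective over $Q$, and $(\mathcal H/\mathcal H_0)[[t]]$ is torsion-free over $R$. Hence $D(s)\Psi(s,\varphi\otimes v)$ itself has coordinates in $\mathcal H_0[[t]]$. Evaluate at $s_0$ and divide by $D$. The equivariance of the integral gives a natural map
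\[
\Psi:\Theta(P)\longrightarrow D^{-1}(\one_k\times P).
\]

For large $N$, the integrals of the functions $\det(XX^*)^N\varphi$ converge at $s_0$, and so lie in $\one_k\times P$. They span $\one_k\times(P/\m P)$. Indeed, a $K_m$-finite functional killing them gives, for each $v$, a continuous function of polynomial growth on $M_{n,m}(F)$ which is orthogonal to all Hermite functions. These functions are zero, and so is the functional. By Nakayama's lemma, the image of $\Psi$ contains $\one_k\times P$. The equality of ranks in (1) now shows that $\Psi$ is injective.

(3) The inclusion follows from the holomorphy of $\Psi/L$. This quotient is non-zero at every $t$ where the principal series is irreducible \cite{GJ,Ja}, in particular at a general point of $t_i=0$. This gives the strict containment.

The Fourier transform identifies $\omega$ with its twist by the inverse transpose on both groups. Twisting what we have proved, we see that $\Theta(I_\chi)_\p\simeq(I_\chi\times\one_k)_\p$ unless $L(s,\chi_i)$ has a pole at $s_0$. Such a pole requires $e(\chi_i)\le-s_0$, whereas $t_i\mid e_\chi$ requires $e(\chi_i)\ge s_0$.
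\end{proof}

\section{The geometric kernel}\label{S:kernel}

For a complex $\cG$ on $\cX_n$ and a semisimple complex $B'$ on $\cX_m$, put
\[
\cN(\cG,B')=\Ext^*(B',\Phi(\cG))=H^*_c\big(\cY,\ \alpha^*\DD\cG\otimes\beta^*B'\otimes\cL^{-1}\big)^*,
\]
where the last star is the graded dual. In statements about purity, semisimple complexes are taken pure of weight $0$. Choosing a linear splitting $V_k=\kappa^n\oplus\kappa^k$ presents $\cY$ as the quotient of a variety $Y$ by an extension of $\GL_n$ by a unipotent group. So \S\ref{S:loc} applies to $\cN$.

Let $\cY_0\subset\cY$ be the closed substack $b=0$. Let $\cY_\infty$ be the stack of flags with successive quotients $\nu_1,\dots,\nu_k,V$. On each of them we take the sum of the extension classes between neighbouring $\nu_j$. Define $\cI$ and $\cI'$ in the same way as $\cN$, using $\cY_0$ and $\cY_\infty$.

\subsection{The trivial representation}

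Let $\cS$ be the complex $\Phi(\C)$ on $\cX_k$ obtained for $n=0$.

\begin{Lem}\label{L:triv}
The group $\Ext^*(\IC_y,\cS)$ is one dimensional and pure if $\pi_y=\one_k$, and is zero otherwise.
\end{Lem}

\begin{proof}
Let $y_0$ be the orbit of $\one_k$, which is closed. Every $V_k$ in the image of $\beta$ degenerates to $y_0$. So the other closed orbits contribute nothing. A flag with $V_k\in y_0$ is split, as one sees by counting dimensions of Hom spaces. Hence $\beta^{-1}(y_0)$ is the classifying stack of a unipotent group, and $f=0$ on it. This settles $y=y_0$.

If $y$ is not closed, then $\IC_y$ is pulled back along the $\mathbb P^1$-bundle which forgets one step of $E$. At a point of $\cY$, the flag $E$ is opposite to $V_\bullet$. Varying the chosen step among opposite flags fibres $\cY$ in affine lines. On each line, one extension class is an affine coordinate and the others are constant. So $\cL^{-1}$ has no compactly supported cohomology on these lines.
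\end{proof}

Thus $\Ext^*(-,\cS)$ is the functor $\Hom(-,\one_k)$ on $\cP_k$. By base change and adjunction,
\begin{equation}\label{E:I}
\cI(\cG,B')=\Ext^*(\Res B',\cG\boxtimes\cS),
\end{equation}
and similarly for $\cI'$ with the blocks reversed. In particular, $\cI(\cG,B')$ and $\cI'(\cG,B')$ are finite sums of shifts of modules $\Ext^*(\IC_z,\cG)$. Proposition \ref{P:ind} gives natural isomorphisms
\begin{equation}\label{E:II}
\cI(B,B')^\wedge\simeq\Hom(P',\one_k\times P),\qquad \cI'(B,B')^\wedge\simeq\Hom(P',P\times\one_k).
\end{equation}

\subsection{Moving $V$ through the flag}

For $1\le j\le k$, let $\cY^j$ be the stack of flags with successive quotients identified with
\[
\nu_1,\dots,\nu_{j-1},\ V\oplus\nu_j,\ \nu_{j+1},\dots,\nu_k.
\]
It carries the sum of the classes in $\Ext^1(\nu_{i+1},\nu_i)$ for $1\le i<k$. These are defined using the inclusion of, and the projection to, the summand $\nu_j$. The next lemma is a geometric form of root exchange \cite{GRS}.

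\begin{Lem}\label{L:exchange}
The stacks $\cY,\cY^1,\dots,\cY^k$, with their functions, define the same functor $\Phi$ up to locally constant shifts and twists $[2a](a)$.
\end{Lem}

\begin{proof}
Both $\cY^j$ and $\cY^{j+1}$ map to the stack of flags with successive quotients $\dots,\nu_j,V,\nu_{j+1},\dots$. Let $\nu_j\subset M'\subset M$ be the subquotient formed by these three steps. A point of $\cY^j$ is a retraction $M'\to\nu_j$. A point of $\cY^{j+1}$ is a section $\nu_{j+1}\to M/\nu_j$. Only the class in $\Ext^1(\nu_{j+1},\nu_j)$ depends on these choices.

Twist so that $\nu_{j+1}$ is trivial and $\nu_j=|\cdot|$. Consider the affine bundle of pairs $(w,\xi)$, where $w\in M^\flat$ lifts $1\in\nu_{j+1}$, and $\xi\in(M^\natural/E_0M)^*$ takes the value $1$ on the generator of $\nu_j$. We integrate the Artin--Schreier sheaf of $\xi(w)$ in two ways.

Integrating over $\xi$ forces $w\in E_0M+\nu_j$. Since $\nu_j^\flat=0$, such $w$ are exactly the sections, and $\xi(w)$ is the class of the pulled back extension. Integrating over $w$ forces $\xi$ to vanish on $M'^\flat$. Since $M^\natural/E_0M=M'^\natural/E_0M'$, such $\xi$ are exactly the retractions, by \eqref{E:Serre}, and $\xi(w)$ is the class of the pushed out extension. This compares $\cY^j$ with $\cY^{j+1}$. The same argument with $M=\nu_0\oplus V_1$ compares $\cY$ with $\cY^1$.
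\end{proof}

Note that $\cY^k\to\cY_\infty$ is an affine bundle over the locus where $\Ext^1(V,\nu_k)=0$.

\begin{Lem}\label{L:orbit}
Let $j_x$ be the inclusion of an orbit, with parameter $V$. Then $\cN(j_{x*}\C,B')$ is pure, and is finite free over the cohomology of the classifying stack of $\Aut(V)$.
\end{Lem}

\begin{proof}
It suffices to prove purity for the fibre of $\cY$ over the point $V$, since the spectral sequence for $\Aut(V)$-equivariant cohomology then degenerates. For $k=0$ the fibre is a vector space, and the claim follows from the purity of the stalks of $B'$.

Let $k\ge1$. Write $V=V_-\oplus V_+$, where $V_-$ collects the indecomposable summands having a jump of real part $\le\frac{k-1}2$. By (H2),
\[
\Ext^1(V_+\oplus\nu_1,V_-)=0,\qquad \Ext^1(V_+,\nu_k)=0.
\]
Replace $\cY$ by $\cY^1$. By the first vanishing, forgetting the splitting of $V\oplus\nu_1$ over $V_-$ is an affine bundle. It preserves the function. Now apply Lemma \ref{L:exchange} in the quotient by $V_-$, to move $V_+$ to the end of the flag. By the second vanishing, forgetting the last splitting is again an affine bundle.

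We are left with flags whose successive quotients are $V_-,\nu_1,\dots,\nu_k,V_+$. As in \eqref{E:I}, their cohomology is obtained from the hyperbolic restriction of $B'$ to three blocks: one takes dual stalks at $V_-$ and $V_+$, and applies $\Ext^*(-,\cS)$ in the middle. All these operations preserve purity.
\end{proof}

\subsection{Reflexivity}

\begin{Prop}\label{P:refl}
For semisimple $B$ and $B'$, the group $\cN(B,B')$ is pure, and its completion is a finite reflexive $\Lambda$-module.
\end{Prop}

\begin{proof}
Filter $B$ by the complexes $j_{x*}j_x^!B$. The costalks of $B$ are pure, so all pieces have pure cohomology by Lemma \ref{L:orbit}, and the connecting maps vanish. Thus $\cN(B,B')$ is pure and finitely generated. It is filtered by Cohen--Macaulay modules, whose dimensions are the numbers of indecomposable summands of the various $V$. For $F=\C$ these all equal $n$, so the module is free.

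Let $F=\R$. We show by induction on $n$ that the depth at each prime $\p$ is at least $\min(2,\operatorname{ht}\p)$. Suppose that only $n_0<n$ of the $t_i$ lie in $\p$. Each component of $Y^{T_\p}$ is the product of a variety $Y$ for $(n_0,n_0+k)$ and of smaller parameter varieties, which map diagonally. By \S\ref{S:loc} and the K\"unneth formula, $\cN_\p$ is a localization of a sum of external tensor products. In each, one factor is of type $\cN$ for $n_0$, and the others are Ext groups between semisimple complexes. The first is reflexive by induction, and the others are free by Theorem \ref{T:Soergel} and Lemma \ref{L:proj}.

It remains to treat the maximal ideal. The filtration gives depth at least $\lceil n/2\rceil$, which suffices unless $n=2$. In that case we may assume that $B$ is the constant sheaf on a component $[\mathbb P^1/T]$. The locus where $\Hom(V,\nu_0)\ne0$ is empty, a single fixed point, or everything.

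In the first two cases, choose a fixed point whose complement $j:\mathbb A^1\to\mathbb P^1$ avoids this locus. Then $\cN(j_*\C,B')=\cI(j_*\C,B')$. By \eqref{E:I}, this is a sum of equivariant cohomology groups of $\mathbb A^1$ and of its origin, so it is pure and free. The contribution of the fixed point is pure and free by Lemma \ref{L:orbit}. Hence $\cN(B,B')$ is free.

In the last case both jumps have real part $\ge s_0$. If $k=0$, then $\cY$ is a line bundle over the component. If $k\ge1$, then $\Ext^1(V,\nu_k)=0$ everywhere on it, and Lemma \ref{L:exchange} applies. Either way $\cN(B,B')$ is a shift of $\cI'(B,B')$, which is free.
\end{proof}

\section{Proof of the main theorem I}\label{S:I}

In this section all modules are completed. Put $\cM(P,P')=\Hom(P',\Theta(P))$. By Proposition \ref{P:weil} and \eqref{E:II}, $\cM$ is free over $\Lambda$ and
\[
\cI\subset\cM\subset\cI[D^{-1}].
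\]
The closed embedding $\cY_0\subset\cY$ gives a natural map $\cI\to\cN$. The stabilizer in $T$ of a point with $b\ne0$ lies in the kernel of some $t_i$. So this map becomes an isomorphism after inverting $D$. By Proposition \ref{P:refl}, $\cN$ is reflexive, and therefore
\[
\cI\subset\cN\subset\cI[D^{-1}].
\]
We show that $\cM=\cN$ as subfunctors of $\cI[D^{-1}]$. By reflexivity, it suffices to compare them at the primes $\p=(t_i)$.

By \eqref{E:split}, we may evaluate the first variable at $(I_\chi)_\p$. We obtain functors $\cM_\chi,\cN_\chi,\cI_\chi,\cI'_\chi$ from $\cP_m$ to $R_\p$-modules. The last three are computed by the localized $T$-equivariant cohomology of the fibres over the fixed point $\chi$. On the fibre of $\cY$, the datum $b$ ranges over the representation $\Hom(\chi_1\oplus\dots\oplus\chi_n,\nu_0)$ of $T$. Its Euler class is $\pm e_\chi$, and this class kills the cohomology of the part $b\ne0$. Together with Proposition \ref{P:weil}(3), we get
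\[
\cI_\chi\subset\cM_\chi\subset e_\chi^{-1}\cI_\chi,\qquad \cI_\chi\subset\cN_\chi\subset e_\chi^{-1}\cI_\chi .
\]
If $t_i\nmid e_\chi$, we are done.

Suppose that $t_i\mid e_\chi$. Proposition \ref{P:weil}(3) says that $\cM_\chi\ne\cI_\chi$ and $\cM_\chi\simeq\cI'_\chi$. We check the same two properties for $\cN_\chi$.

For the first, take $B'$ to be the intersection complex of the orbit of $\bigoplus\chi_a\oplus\bigoplus_{j=1}^k\nu_j$. Every $V_k$ over $\chi$ degenerates to this orbit. So $\beta^*B'$ is supported on the split flags, where $f=0$ for all $b$. Hence $\cN_\chi(B')=e_\chi^{-1}\cI_\chi(B')\ne0$, and $\cN_\chi\ne\cI_\chi$.

The second property is clear if $k=0$, since the fibre is a vector space. If $k\ge1$, replace $\cY$ by $\cY^k$. On $T_\p$-fixed points, all the $\chi_a$ with $a\ne i$ split off. We have $e(\chi_i)\ge s_0$, so $\Ext^1(\chi_i,\nu_k)=0$ by (H3). Thus $\cY^k\to\cY_\infty$ is an affine bundle on these fixed points, and $\cN_\chi\simeq\cI'_\chi$.

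It follows that $\cM_\chi\simeq\cN_\chi$. The representation $(\one_k\times I_\chi)\otimes_RQ$ is absolutely irreducible \cite{SV}. So this isomorphism is a scalar, and $\cM_\chi=t_i^a\cN_\chi$ for some $a\in\Z$. Both functors lie in $t_i^{-1}\cI_\chi$ and neither lies in $\cI_\chi$. Hence $a=0$. This proves Theorem \ref{T:I}. \qed

\section{Proof of the main theorem II}\label{S:II}

\subsection{Resolutions and weights}

Let $\cX$ be $\cX_n$ or $\cX_m$. Put $\mathbf B=\bigoplus_x\IC_x$ and $A=\Ext^*(\mathbf B,\mathbf B)$, and let $L_x$ be the one dimensional graded $A$-module attached to $x$. By Theorem \ref{T:Soergel}, Ext groups between the $L_x$ are Ext groups of $(\g,K)$-modules. So the graded algebra $A$ has finite global dimension. The next lemma is a standard kind of weight argument; compare \cite{WW}.

\begin{Lem}\label{L:weight}
Let $\cF$ be a mixed complex with $\Ext^*(\mathbf B,\cF)$ pure. Then
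\[
\dim\Tor_i^A(\Ext^*(\mathbf B,\cF),L_x)=m_i(\cF,\pi_x).
\]
\end{Lem}

\begin{proof}
Put $\cF_0=\cF$. Choose a finite dimensional, graded, Frobenius stable space of generators of $\Ext^*(\mathbf B,\cF_0)$. It gives a morphism of mixed complexes $B_0\to\cF_0$, with $B_0$ pure of weight $0$, which is onto after applying $\Ext^*(\mathbf B,-)$; see \cite[5.1.2.5]{BBD}. Complete it to a triangle $\cF_1\to B_0\to\cF_0$. Then $\Ext^*(\mathbf B,\cF_1)$ is the kernel, so it is pure, and we can repeat.

For some $r$, the module $\Ext^*(\mathbf B,\cF_r)$ is projective. Then $\cF_r$ is semisimple over $\kappa$ and pure of weight $0$, and we stop with $B_r=\cF_r$. We have built a projective resolution $\Ext^*(\mathbf B,B_\bullet)$ and a spectral sequence
\[
E_1^{-i,j}={}^p\!H^j(B_i)\ \Longrightarrow\ {}^p\!H^{j-i}(\cF).
\]
Its $j$-th row is pure of weight $j$. So it degenerates at $E_2$, and $E_2^{-i,j}=\gr^W_j\,{}^p\!H^{j-i}(\cF)$. The terms of $E_1$ are semisimple over $\kappa$, and the multiplicity space of $\IC_x$ in $E_1$ is the complex $\Ext^*(\mathbf B,B_\bullet)\otimes_AL_x$. Taking homology proves the lemma.
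\end{proof}

\subsection{The two directions}

Let $\pi^\vee=\pi_x$, and resolve it by objects of $\cP_n$. These are acyclic for $H_*(\g_n,K_n;\omega\otimes-)$, because the $P(\tau)$ are and completion is flat. So $\Theta^i_{n,m}(\pi)$ is the $i$-th derived functor of $\Theta$ at $\pi_x$. By Proposition \ref{P:weil}, it is admissible with the generalized infinitesimal character of $\one_k\times\pi^\vee$, hence of finite length.

Let $P_\sigma$ be the projective cover of $\sigma$. The exact functor $\Hom(P_\sigma,-)$ counts the multiplicity of $\sigma$. By Theorem \ref{T:I}, its composition with $\Theta$ is the completion of
\[
B\longmapsto\Ext^*(\IC_\sigma,\Phi(B))=\Ext^*(\DD B,\Phi'(\DD\IC_\sigma)).
\]
This is pure by Proposition \ref{P:refl}. Each intersection complex is self-dual up to some $[2a](a)$, which does not change $m_i$. Lemma \ref{L:weight} now gives the first formula.

For the second, recall that the $K_n$-isotypic parts of $\omega$ are finitely generated over $U(\g_m)$, and that the two centres have the same image in $\operatorname{End}(\omega)$ \cite{Ho}. So $\Theta^i_{m,n}(\sigma)$ has finite length. The functor $N\mapsto(N\otimes P_x)_{\g_n,K_n}$ is exact and counts the multiplicity of $\pi$. Hence
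\[
[\Theta^i_{m,n}(\sigma):\pi]=\dim H_i(\g_m,K_m;\Theta(P_x)\otimes\sigma^\vee).
\]
The right side vanishes unless the infinitesimal characters match. If they do, it is the multiplicity of $P_\sigma$ in the $i$-th term of a minimal projective resolution of $\Theta(P_x)$. By Theorem \ref{T:I}, $\Theta(P_x)$ corresponds to the completion of the pure module $\Ext^*(\mathbf B,\Phi(\IC_x))$. Apply Lemma \ref{L:weight} again. This proves Theorem \ref{T:II}. \qed

\section{Proof of the main theorem III}\label{S:III}

Now $m=n$. Over the locus where $h$ takes a fixed value $c$, the stack $\cY$ is a vector bundle of rank $c$. If $j$ is the inclusion of a locally closed part of that locus, base change gives
\begin{equation}\label{E:shift}
\Phi'(j_*\cG)=j_*\cG[2c](c).
\end{equation}
By (H1) and \eqref{E:Serre}, the pole orders of $L(s,\pi)$ and $L(s,\pi^\vee)$ at $1/2$ are the dimensions of $H^0$ and $H^1$ of $V^\vee\otimes\nu_0$, where $V$ is the parameter of $\pi^\vee$.

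\subsection{Simple poles}

Assume that both poles are simple. We may restrict to the open part $h\le1$ of the component of $x$. There $H^0$ is the kernel of a map between vector bundles of equal rank. So the closed locus $h=1$, with inclusion $\iota$, is cut out by a determinant, and the inclusion $j$ of its complement is affine.

If $h(z)\ge1$, the assertion follows from \eqref{E:shift}. This includes the case $z=x$. Let $h(z)=0$ and $d=\dim z$, and put $\cG=\IC_z[d]$. Then $j_*j^*\cG$ is perverse, with subobject $\cG$ and quotient $\mathcal Q=\iota_*\iota^!\cG[1]$. By \eqref{E:shift}, there is a triangle
\[
\mathcal Q[1](1)\longrightarrow\Phi'(\cG)\longrightarrow j_*j^*\cG .
\]
So $\Phi'(\cG)$ has perverse cohomology $\mathcal Q(1)$ in degree $-1$ and $j_*j^*\cG$ in degree $0$. Let $a_w$ be the multiplicity of $\IC_x$ in $\gr^W_{d+w}\mathcal Q$. Theorem \ref{T:II} gives $[\Theta^i_{n,n}(\pi):\pi_z]=a_i+a_{i+1}$.

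By duality, $a_w$ is the multiplicity of $\IC_x$ in $\gr^W_{d-w}(j_!j^*\cG)$. In the Grothendieck group of mixed sheaves,
\[
[j_!j^*\IC_z]=\sum_{h(y)=0}p_{y,z}(q)\,[j_{y!}\C],\qquad [j_{y!}\C]=\sum_{x'}\tilde p_{x',y}(q)\,[\IC_{x'}].
\]
Taking the coefficient of $[\IC_x]$ proves (1).

\subsection{Regular infinitesimal character}

By (R2), the standard module of $y$ occurs in the character of $\pi_x$ with coefficient $\tilde p_{x,y}(1)$. At regular infinitesimal character the orbits are affinely embedded \cite[Prop. 4.1]{HMSW}, so $j_{y*}\C$ is a shifted perverse sheaf. Hence $\tilde p_{x,y}(1)\ne0$ exactly when $\IC_x$ is a constituent of $j_{y*}\C$. We must show that the higher lifts vanish if and only if $h(y)=h(x)$ for all such $y$.

Assume the latter condition, and let $j$ be the inclusion of the locus $h=h(x)$. By \eqref{E:shift}, both $\Phi'(\IC_z)$ and $\IC_z[2h(x)](h(x))$ are built from $j_*j^!\IC_z[2h(x)](h(x))$ and from complexes with no constituent $\IC_x$. So they have the same numbers $m_i(-,\pi_x)$, and these vanish for $i>0$.

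For the converse, consider the additive function
\[
\ell_x(\cF)=\sum_{j,w}(-1)^jv^w\,\big[\gr^W_w\,{}^p\!H^j(\cF):\IC_x\big]\in\Z[v^{\pm1}].
\]
At $v=-1$ it equals $\sum_i(-1)^im_i(\cF,\pi_x)$, and \eqref{E:shift} shows that this value is unchanged by $\Phi'$. So if the higher lifts vanish, then $\Theta^0_{n,n}(\pi)=\pi_x$, and $\IC_x$ does not occur in $\Phi'(\IC_z)$ for $z\ne x$. Therefore $\ell_x\circ\Phi'=v^{-2h(x)}\ell_x$ on intersection complexes, and hence on all mixed complexes. Apply this to $j_{y*}\C$ and use \eqref{E:shift}. We find $\ell_x(j_{y*}\C)=0$ whenever $h(y)\ne h(x)$, as required.

Finally let $F=\C$. By the inversion formula \cite[Thm. 3.1]{KL1}, $\tilde p_{x,y}(1)\ne0$ whenever $x$ lies in the closure of $y$. So the condition says that $h(x)$ is the value of $h$ on the open orbit. On that orbit the two subspaces defining $H^0$ are in general position. The condition therefore means that $H^0$ or $H^1$ vanishes at $x$. This proves (2).

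\subsection{Low rank examples}

Let $\pi$ be the representation of $\GL_3(\C)$ with L-parameter
\[
z^{-1/2}\bar z^{-1/2}\ \oplus\ z^{-1/2}\bar z^{1/2}\ \oplus\ z^{1/2}\bar z^{3/2}.
\]
Both L-functions have simple poles at $1/2$. A Hodge parameter with the jumps of $\pi|\det|^{1/2}$ is a plane $E_0$ together with a flag $E'_0\subset E'_1$. There are three orbits, with closures a point ($E_0=E_1'$), a line ($E_0\supset E'_0$) and the whole projective plane. The point is $x$, and $h$ takes the values $1,1,0$. All closures are smooth, so $\tilde p_{x,y}=0$ for the open orbit $y$. By (1), $\Theta^0_{3,3}(\pi)=\pi^\vee$ and all higher lifts vanish. This proves (3), and completes the proof of Theorem \ref{T:III}. \qed

For comparison, take the character $\pi=(\overline{\det}/\det)^{1/2}$ of $\GL_3(\C)$. Again both poles are simple. Now $x$ is the closed cell of the flag variety of $\GL_3$, and $h=1$ exactly on one of the two Schubert divisors. The sum in (1) equals $1$ when $z$ is the open cell of the other divisor, and is $0$ for every other $z\ne x$. So the big theta lift is irreducible, while
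\[
\Theta^1_{3,3}(\pi)\simeq\Theta^2_{3,3}(\pi)\simeq\pi_z .
\]

\end{document}
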